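# Growth of Sobolev norms for non-elliptic dispersive equations on flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $i\partial_t\psi=P(D)\psi+V(t,x)\psi$ on a flat torus, where $P$ is any real polynomial and $V$ is a real potential with bounded derivatives. If no directional derivative of $P$ is constant, then on almost every flat torus the Sobolev norms of the solutions grow more slowly than any power of time. For all other polynomials this fails on every flat torus. For homogeneous $P$ we characterize the tori on which the bound holds by a Diophantine condition. For the Schrödinger equation of any signature this yields a sharp alternative: either the $H^s$ norms are always $O(t^\epsilon)$, or a potential tending to zero produces growth $t^{s-\epsilon}$.

The proofs rest on a necessary and sufficient condition for subpolynomial growth, valid for all real Fourier multipliers, and on a bound for chains of lattice points along which a polynomial varies slowly.

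## 1. Introduction

A theorem of Bourgain [Bo2] states that, for the Schrödinger equation on the standard torus with a smooth, bounded, time dependent potential, Sobolev norms grow at most like $t^\epsilon$ for every $\epsilon>0$. It has been extended to Zoll manifolds [De], to all flat tori [BM], to unbounded perturbations [BLM], and to quantum integrable systems which are steep in the sense of Nekhoroshev [BL]. Finer bounds hold for more regular potentials, see for instance [Wa, WX]. On tori, all these results concern dispersion laws that are convex or at least steep.

Many dispersion laws are not steep. Examples are the symbol $\xi_1^2-\xi_2^2$ of the hyperbolic Schrödinger and Davey–Stewartson II equations, the Zakharov–Kuznetsov symbol $\xi_1|\xi|^2$, and the Novikov–Veselov symbol $\xi_1^3-3\xi_1\xi_2^2$. Indeed a homogeneous polynomial with a nonzero real root is never steep. To our knowledge, the $t^\epsilon$ bound was not known for any of these symbols on any torus.

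The aim of this paper is to decide for which differential operators with constant coefficients Bourgain's theorem is true. We consider
$$i\partial_t\psi=P(D)\psi+V(t,x)\psi,\qquad D=-i\nabla,\quad x\in\mathbb R^d/\mathscr L, \tag{1.1}$$
where $P$ is a real polynomial and $\mathscr L$ is a lattice. Write the lattice of Fourier frequencies as $W\mathbb Z^d$, with $W\in GL_d(\mathbb R)$. "Almost every flat torus" refers to Lebesgue measure in $W$. A linear change of variables turns (1.1) into
$$i\partial_t\psi=h(D)\psi+V(t,x)\psi,\qquad x\in\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d, \tag{1.2}$$
with $h(\xi)=P(W\xi)$.

The central object is a *chain*: a sequence of distinct frequencies along which both $j$ and $h(j)$ move by small steps. Bourgain bounded the length of chains for $h=|j|^2$ by an induction on the dimension of their span [Bo1, Bo2]. Berti and Maspero [BM] did so for every positive quadratic form, by estimating Gram determinants. Both arguments use the bilinear form attached to $h$.

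For a polynomial of higher degree we run the induction on the space of polynomials vanishing on the chain. A pigeonhole argument shows that the common zero set of these polynomials is invariant under a rational subspace $E$, and that many points of the chain lie in one translate of $E$. It remains to show that the restriction of $h$ to this translate cannot have small derivatives at two distant points. We prove that this is so for almost every lattice.

In the opposite direction, we show that every chain can carry energy. A random sequence of short pulses turns the evolution of $\mathbb E|\hat\psi(j)|^2$ into an exact, doubly stochastic Markov chain, whose spreading is controlled by its Dirichlet form.

We turn to the statements.

### 1.1 Polynomial dispersion laws

Let $e_j=e^{ij\cdot x}$ and $\|\psi\|_s^2=\sum_j\langle j\rangle^{2s}|\hat\psi(j)|^2$. A *potential* is a real function $V\in C^\infty(\mathbb R\times\mathbb T^d)$ which is bounded together with each of its derivatives. It is *decaying* if it tends to zero uniformly as $|t|\to\infty$, together with each of its derivatives. For any $h:\mathbb Z^d\to\mathbb R$, the Dyson series defines the propagator $U(t)$ of (1.2) from time $0$. It is unitary on $L^2$ and bounded on each $H^s$.

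**Definition 1.1.** We call $h$ *stable* if, for every potential and all $s,\epsilon>0$, there is $C$ such that
$$\|U(t)\psi_0\|_s\le C\langle t\rangle^\epsilon\|\psi_0\|_s\qquad\text{for all }t\in\mathbb R,\ \psi_0\in H^s .$$
We say that $h$ has *growth of order $\gamma>0$* if there are a decaying potential and $\psi_0\in C^\infty(\mathbb T^d)$ such that
$$\limsup_{t\to+\infty}t^{-\sigma}\|U(t)\psi_0\|_s=\infty\qquad\text{for all }s>0,\ \sigma<\gamma s .$$

One always has $\|U(t)\psi_0\|_s\le C\langle t\rangle^s\|\psi_0\|_s$ (Lemma 2.1), so the largest possible order is $1$.

**Theorem 1.2 (General polynomials).** *Let $P$ be a real polynomial on $\mathbb R^d$.*

*(i) If $\partial_vP$ is nonconstant for every $v\in\mathbb R^d\setminus\{0\}$, then $P\circ W$ is stable for almost every $W\in GL_d(\mathbb R)$.*

*(ii) Otherwise $P\circ W$ has growth of order $1/(2d)$ for every $W\in GL_d(\mathbb R)$.*

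We call $P$ *nondegenerate* in case (i). This case contains the three symbols above. It also contains anisotropic symbols such as $\xi_1^2-\xi_2^4$, and symbols such as $\xi_1\xi_2\xi_3$ whose gradient vanishes on whole lines.

For homogeneous polynomials we can treat each torus individually. Let $\mathcal E_N$ be the set of nonzero subspaces of $\mathbb R^d$ spanned by integer vectors of norm at most $N$. For a subspace $E$ and a polynomial $p$, set
$$\|p\|_E=\sup\{|p(w)|:\ w\in E,\ |w|\le1\}.$$

**Theorem 1.3 (Homogeneous polynomials).** *A real homogeneous polynomial $h$ of degree $m\ge2$ is stable if and only if there is $\tau>0$ such that*
$$\|\partial_vh\|_E\ge N^{-\tau}|v|\qquad\text{for all }N\ge2,\ E\in\mathcal E_N,\ v\in E. \tag{1.3}$$
*If there is no such $\tau$, then $h$ has growth of order $1/(2d)$, and of order $1$ when $m=2$.*

**Corollary 1.4.**

*(a) A quadratic form $h(\xi)=Q\xi\cdot\xi$, with $Q$ symmetric, is stable if and only if there is $\tau$ such that $|\det(Qf_a\cdot f_b)_{a,b\le k}|\ge N^{-\tau}$ for all $N\geq2$ and all independent $f_1,\dots,f_k\in\mathbb Z^d$ of norm at most $N$.*

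*(b) The operator $\partial_{x_1}^2-\partial_{x_2}^2$ on a rectangular torus is stable if and only if the ratio of the sides is irrational and is not a Liouville number.*

*(c) A homogeneous polynomial of degree at least $2$ with integer coefficients is stable if and only if it has no root in $\mathbb Z^d\setminus\{0\}$.*

The closest earlier results are those of [BM], for positive quadratic forms, and of Bambusi and Langella [BL], for homogeneous steep symbols. The latter allow unbounded perturbations, which we do not consider. Conditions on rational subspaces similar to (1.3) occur in classical mechanics, in Niederman's Diophantine steepness [Ni]. The absence of dispersion along a rational null line is a familiar source of instability for the hyperbolic Schrödinger equation, see for instance [SW]. Theorem 1.3 also covers degenerate directions which are irrational. We do not claim that the order $1/(2d)$ is optimal.

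### 1.2 A criterion for arbitrary dispersion laws

**Definition 1.5 ($K$-chain).** Let $K\ge2$. A *$K$-chain* of length $L$ is a sequence of distinct points $j_0,\dots,j_L\in\mathbb Z^d$ such that
$$|j_{q+1}-j_q|\le K,\qquad |h(j_{q+1})-h(j_q)|\le K\qquad(0\le q<L).$$

**Theorem 1.6 (Stability criterion).** *A function $h:\mathbb Z^d\to\mathbb R$ is stable if and only if it satisfies:*

**(C)** *For every $\theta\in(0,1)$ there is $\delta>0$ such that, for all large $R$, no $R^\delta$-chain joins $\{|j|\le R^\theta\}$ to $\{|j|\ge R\}$.*

Condition (C) is a weak form of Bourgain's cluster decomposition. Its sufficiency follows from a normal form argument in the spirit of Delort [De]. The new part is its necessity.

Random potentials were used to produce growth in [Bo2, EKS, HSS], but without uniform bounds on all time derivatives. Chabert [Ch] obtained logarithmic growth for the Laplacian on $\mathbb T^2$ from a decaying potential, by successive resonant transfers. Our proof of growth of order $1$ also proceeds by successive transfers.

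## 2. Chains and growth of Sobolev norms

In this section $h:\mathbb Z^d\to\mathbb R$ is arbitrary. We write $\Pi_A$ for the Fourier projector on $A\subset\mathbb Z^d$. We often use that a ball of radius $\rho\ge1$ contains at most $(3\rho)^d$ integer points.

**Lemma 2.1.** *For $s\ge0$, $T\ge1$ and $|t|\le T$,*
$$\|(T+|D|)^sU(t)^{\pm1}\psi\|_0\le C(s,V)\|(T+|D|)^s\psi\|_0 .$$

*Proof.* The weights $w_j=(T+|j|)^s$ satisfy $|w_j/w_k-1|\le C_sT^{-1}\langle j-k\rangle^{s+1}$. Hence $w(D)Vw(D)^{-1}-V$ has norm at most $C/T$ on $L^2$. Apply Gronwall's inequality to $w(D)\psi(t)$, forward or backward in time. ∎

Theorem 1.6 follows from two propositions. The first says that almost no mass leaves a set which chains cannot leave.

**Proposition 2.2 (Confinement).** *Let $K\geq2$, and let $S\subset\mathbb Z^d$ be a finite set such that*
$$\max\{|j-k|,|h(j)-h(k)|\}>K\qquad\text{for all }j\in S,\ k\notin S .$$
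*If $\operatorname{dist}(A,S^c)\ge K$ and $\operatorname{dist}(B,S)\ge K$, then for every $n$*
$$\|\Pi_BU(t)\Pi_A\|_{\mathcal L(L^2)}\le C(n,V)\langle t\rangle K^{-n}.$$

The second produces transport along any chain. An *$(\eta,K)$-pulse of duration $T$* is a real function $V\in C_c^\infty((0,T)\times\mathbb T^d)$ with
$$|\partial_{t,x}^\alpha V|\le C_\alpha\,\eta K^{2+2|\alpha|}\qquad\text{for all }\alpha .$$
Here the $C_\alpha$ are fixed constants depending only on $\alpha$, $d$ and $h$, large enough for the constructions below. The pulse *takes $\varphi$ to $\psi$* if $U(T)\varphi=\psi$. Prolonging a pulse by zero does not change the norms $\|\psi\|_s$.

**Proposition 2.3 (Transport).** *Let $j_0,\dots,j_L$ be a $K$-chain with $L\geq1$, and let $0<\eta\le1/2$.*

*(a) If $1\le R\le|j_L|$, an $(\eta,K)$-pulse of duration $C\eta^{-2}K^{d+2}LR^d$ takes $e_{j_0}$ to a function $\psi$ with $\|\psi\|_s\ge cR^{s-d/2}$ for all $s>0$.*

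*(b) An $(\eta,K)$-pulse of duration $C\eta^{-2}K^{d+2}L^2$ takes $e_{j_0}$ to a function $\psi$ with $\|\psi\|_s\ge c_sL^{s/d}$ for all $s>0$.*

*The constants $C,c>0$ depend only on $d$, and $c_s>0$ only on $d$ and $s$.*

These propositions are proved in Sections 2.1 and 2.2. We first draw their consequences.

**Lemma 2.4.** *For $n\ge1$, let $V_n$ be an $(\eta_n,K_n)$-pulse of duration $T_n\ge1$ taking $e_{k_n}$ to $\psi_n$, with $K_n\ge2$ and $\eta_n\le K_n^{-n}$. Put $t_0=0$ and $t_n=T_1+\dots+T_n$. Then $V=\sum_nV_n(t-t_{n-1},x)$ is a decaying potential. Moreover there are smooth functions $\varphi_n$ with*
$$U(t_n)\varphi_n=\psi_n,\qquad\|\varphi_n\|_r\le C_r(1+t_{n-1}+|k_n|)^r\quad\text{for all }r\ge0 .$$

*Proof.* For $n\ge2+2|\alpha|$ we have $|\partial^\alpha V_n|\le C_\alpha2^{2+2|\alpha|-n}$. Take $\varphi_n=U(t_{n-1})^{-1}e_{k_n}$ and use Lemma 2.1. ∎

**Proof of Theorem 1.6.** *Sufficiency.* Fix $\theta$, and take $\delta<\theta/2$ in (C). For large $R$, let $S$ be the set of points joined to $\{|j|\le R^\theta\}$ by an $R^\delta$-chain. Then $\{|j|\le R^\theta\}\subset S\subset\{|j|<R\}$. Proposition 2.2 applies with $K=R^\delta$, $A=\{|j|\le R^\theta/2\}$ and $B=\{|j|\ge2R\}$. Writing $M=R^\theta/2$, we obtain for every $n$
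$$\big\|\Pi_{\{|j|\ge2(2M)^{1/\theta}\}}U(t)\Pi_{\{|j|\le M\}}\big\|_{\mathcal L(L^2)}\le C_n\langle t\rangle M^{-n}. \tag{2.1}$$
After enlarging $C_n$, this holds for all $M\ge1$.

Let $T=\langle t\rangle$ and $T^{1-\theta}\le M\le2T$, and let $\varphi$ have frequencies in $\{|j|\le M\}$. Consider the part of $U(t)\varphi$ with frequencies $|j|\ge2(2M)^{1/\theta}$. By (2.1) its $L^2$ norm is at most $CT^{-2s}\|\varphi\|_0$. By Lemma 2.1 its $H^{2s}$ norm is at most $CT^{2s}\|\varphi\|_0$. By interpolation its $H^s$ norm is at most $C\|\varphi\|_0$, and therefore
$$\|U(t)\varphi\|_s\le CM^{s/\theta}\|\varphi\|_0. \tag{2.2}$$

Split $\psi_0$ into a piece with $|j|\le T^{1-\theta}$, at most $C\log(2T)$ pieces with $M/2<|j|\le M$ and $M$ as above, and a piece with frequencies in $\{|j|>T\}$. Apply Lemma 2.1 to the last piece and (2.2) to the others. This gives
$$\|U(t)\psi_0\|_s\le C\log(2T)\,T^{s(1-\theta)/\theta}\|\psi_0\|_s .$$
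Since $\theta$ can be taken close to $1$, $h$ is stable.

*Necessity.* Suppose that (C) fails for some $\theta$. We choose pulses inductively. Given $t_{n-1}$, there are $R$ with $R^\theta\ge t_{n-1}$ and $K:=R^{1/n^2}\ge2$, and a $K$-chain with $|j_0|\le R^\theta$ and $|j_L|\ge R$. Stopping it at its first exit from $\{|j|<R\}$, we may assume $L\le(3R)^d$.

Use Proposition 2.3(a) with $\eta=K^{-n}$, and then Lemma 2.4. For large $n$,
$$t_n\le R+CR^{2d+(d+4)/n}\le R^{2d+1},\qquad\|U(t_n)\|_{\mathcal L(H^s)}\ge c_sR^{(1-\theta)s-d/2}.$$
For $s=(d+1)/(1-\theta)$ the last quantity is at least $c_s\,t_n^{1/(2d+1)}$. So $h$ is not stable. ∎

To obtain a single smooth growing solution we use the following lemma.

**Lemma 2.5.** *Let $\gamma_n\to\gamma>0$. Suppose that for every $n$ there are $(\eta,K)$-pulses of arbitrarily large duration $T$, with $K\ge2$ and $\eta\le K^{-n}$, taking $e_0$ to a function $\psi$ with $\|\psi\|_s\ge c_sT^{\gamma_ns}$ for all $s>0$. Here $c_s>0$ is independent of $n$ and $T$. Then $h$ has growth of order $\gamma$.*

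*Proof.* Apply Lemma 2.4 with $T_n\ge(1+t_{n-1})^n$. Then $t_n\le2T_n$ and $\|\varphi_n\|_r\le C_rt_n^{r/n}$. So for $\sigma<\gamma s$ the operators $t_n^{-\sigma}U(t_n):C^\infty\to H^s$ are not equicontinuous. By the Banach–Steinhaus theorem they are unbounded at each point of a residual subset of $C^\infty$. Intersect these sets over rational $s$ and $\sigma$. The other values follow by monotonicity. ∎

We say that $h$ has *long chains* if for every $p$ there are $K\ge2$ and a $K$-chain with $j_0=0$ and $|j_L|\ge L\ge K^p$.

**Corollary 2.6.** *If $h$ has long chains, it has growth of order $1/(2d)$.*

*Proof.* Given $n$, take such a chain with $L\ge K^{n^2}$ and $L$ arbitrarily large. Proposition 2.3(b) with $\eta=K^{-n}$ gives a pulse, which we prolong to duration $CL^{2+(d+4)/n}$. Now apply Lemma 2.5. ∎

### 2.1 Proof of Proposition 2.2

For a time dependent matrix $X=(X_{jk})$, write $X=O(\rho)$ if
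$$|\partial_t^lX_{jk}(t)|\le C_{l,p}\,\rho\,\langle j-k\rangle^{-p}\qquad\text{for all }l,p,$$
with constants independent of $K$, $S$ and $h$. Such a matrix has norm at most $C\rho$ on $L^2$. The norms $\sum_a(1+|a|)^p\sup_j|X_{j+a,j}|$ are submultiplicative. Hence $O(\rho)O(\rho')=O(\rho\rho')$, and $e^X-1=O(\rho)$ if $X=O(\rho)$ with $\rho\le1$.

We claim that for each $n\geq0$ there is a unitary $\Psi_n(t)=O(1)$ which conjugates (1.2) to the equation with Hamiltonian $h(D)+Z_n+R_n$. Here $Z_n=O(1)$ and $R_n=O(K^{-n})$ are selfadjoint, and $Z_n$ commutes with $\Pi_S$. For $n=0$ take $\Psi_0=1$, $Z_0=0$ and $R_0=V$.

For the inductive step write $R_n=R'+R''+R'''$ as follows.

- $R'$ contains the entries with $j,k$ both in $S$ or both in $S^c$.
- $R''$ contains the remaining entries with $|j-k|>K$. Thus $R''=O(K^{-n-1})$.
- $R'''$ contains the rest. These are finitely many entries, all with $|h(j)-h(k)|>K$.

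Put $X_{jk}=R'''_{jk}/(h(j)-h(k))$ on these last entries and $X_{jk}=0$ elsewhere. Then $X$ is skew-adjoint, $X=O(K^{-n-1})$ and $[X,h(D)]=-R'''$. Consequently
$$e^X(h(D)+Z_n+R_n)e^{-X}+i(\partial_te^X)e^{-X}=h(D)+Z_n+R'+O(K^{-n-1}).$$
This proves the claim, with $\Psi_{n+1}=e^X\Psi_n$ and $Z_{n+1}=Z_n+R'$.

The propagator $U_n(t)$ of $h(D)+Z_n$ commutes with $\Pi_S$. By Duhamel's formula, $U(t)$ differs from $\Psi_n(t)^*U_n(t)\Psi_n(0)$ by at most $C|t|K^{-n}$ in norm. Finally, off-diagonal decay shows that $\Pi_{S^c}\Psi_n(0)\Pi_A$ and $\Pi_B\Psi_n(t)^*\Pi_S$ have norm at most $CK^{-n}$. ∎

### 2.2 Proof of Proposition 2.3

Fix $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$ and $\int\phi=1$. Choose $a$ uniformly in $\{a\in\mathbb Z^d:0<|a|\le K\}$ and, independently, $\vartheta$ uniformly in $[0,2\pi]$. Let $\mathcal U$ be the propagator over $[0,1/K]$ for the potential
$$\eta\,\phi(Kt)\cos(a\cdot x+\vartheta). \tag{2.3}$$
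Since $\mathcal U$ is unitary, the matrix $p(j,k)=\mathbb E|\mathcal U_{kj}|^2$ is doubly stochastic.

*The Markov chain.* The entry $\mathcal U_{kj}$ vanishes unless $k=j+la$ with $l\in\mathbb Z$. By translation in $x$, it then depends on $\vartheta$ only through a factor $e^{il\vartheta}$. Thus $\mathbb E\,\mathcal U_{kj}\overline{\mathcal U_{k'j}}=0$ for $k\ne k'$. In other words, $\varrho\mapsto\mathbb E\,\mathcal U\varrho\,\mathcal U^*$ preserves diagonal density matrices and acts on them by $p$.

Let $\psi_n$ be obtained from $e_{j_0}$ by $n$ consecutive independent copies of (2.3). It follows that
$$\mu_n(k):=\mathbb E|\hat\psi_n(k)|^2=p^n(j_0,k).$$

*Transition probabilities along the chain.* Let $j=j_q$ and $k=j_{q+1}$, and suppose $a=k-j$. Since $|h(k)-h(j)|\le K$, the first order term in the Duhamel expansion of $\mathcal U_{kj}$ has modulus
$$\frac\eta2\Big|\int\phi(Kt)e^{i(h(k)-h(j))t}dt\Big|\ge\frac{\eta}{2K}\cos\frac12 .$$
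The remainder is at most $\frac12(\eta/K)^2\le\eta/(8K)$. Hence $|\mathcal U_{kj}|\ge\eta/(4K)$, and
$$p(j_q,j_{q+1})\ge p_0:=\frac{\eta^2}{16K^2(3K)^d}. \tag{2.4}$$

*The averaged distribution.* For an integer $T\ge1$ let $\mu=T^{-1}\sum_{n=0}^{T-1}\mu_n$ and $M=\max\mu$. Then
$$\mu-\mu p=T^{-1}(\delta_{j_0}-\mu_T). \tag{2.5}$$
In particular $\mu(k)\le\sum_j\mu(j)p(j,k)$ for $k\ne j_0$. So if $\mu(k)=M$ and $k\ne j_0$, then $\mu(j)=M$ whenever $p(j,k)>0$. Such a point $k$ is reached from $j_0$ by a path of positive probability. Following the path backward gives $\mu(j_0)=M$.

We now use the standard resistance estimate, see [DS]. Pairing (2.5) with $\mu$, and using that $p$ is doubly stochastic, we find
$$\tfrac12\sum_{j,k}p(j,k)\big(\mu(j)-\mu(k)\big)^2\le M/T .$$
By (2.4) and the Cauchy–Schwarz inequality,
$$|\mu(j_q)-M|^2\le\frac{2LM}{p_0T}\qquad(0\le q\le L). \tag{2.6}$$

*Conclusion.* For any $B\subset\mathbb Z^d$, some $n<T$ and some outcome of the random choices satisfy $\|\Pi_B\psi_n\|_0^2\ge\mu(B)$. The corresponding potential, prolonged by zero, is an $(\eta,K)$-pulse of duration $T$.

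For (a), let $b=(3R)^d$, $T=\lceil16Lb/p_0\rceil$ and $B=\{|j|\ge R\}$. If $M\le1/(2b)$, then $\mu(B)\ge1/2$. Otherwise (2.6) gives $\mu(j_L)\ge M/2\ge1/(4b)$. In both cases $\mu(B)\ge1/(4b)$.

For (b), let $T=\lceil8L^2/p_0\rceil$. If $M\ge1/L$, then (2.6) gives $\mu\ge M/2$ on the whole chain. So $M\le2/L$ in any case. Therefore $B=\{\langle j\rangle\ge\frac13(L/4)^{1/d}\}$ satisfies $\mu(B)\ge1/2$. ∎

## 3. Polynomial dispersion laws

Let $h$ be a nondegenerate polynomial of degree $m$, so that $m\ge2$. We write $p_{[r]}$ for the homogeneous part of degree $r$ of a polynomial $p$. The subspaces $\mathcal V_r=\{v:\deg\partial_vh\le r\}$ satisfy
$$\{0\}=\mathcal V_0\subset\mathcal V_1\subset\dots\subset\mathcal V_{m-1}=\mathbb R^d .$$
For a subspace $E$, let $\kappa_h(E)$ be the least $\kappa\geq1$ such that
$$\operatorname{dist}(v,E\cap\mathcal V_{r-1})\le\kappa\,\|(\partial_vh)_{[r]}\|_E\qquad\text{for all }1\le r<m,\ v\in E\cap\mathcal V_r. \tag{3.1}$$
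We put $\kappa_h(E)=\infty$ if there is none. We call $h$ *Diophantine* if it is nondegenerate and, for some $\tau$,
$$\kappa_h(E)\le N^\tau\qquad\text{for all }N\ge2,\ E\in\mathcal E_N. \tag{3.2}$$

**Proposition 3.1 (Length of chains).** *If $h$ is Diophantine, every $K$-chain has length at most $K^{C_1}$, where $C_1=C_1(d,m,\tau)$.*

**Proposition 3.2 (Measure estimate).** *If $P$ is nondegenerate, then $P\circ W$ is Diophantine for almost every $W$.*

The proofs occupy Sections 3.1 and 3.2.

**Proof of Theorem 1.2.** By Proposition 3.1, an $R^\delta$-chain of a Diophantine polynomial has diameter at most $R^{\delta(C_1+1)}$. So (C) holds with $\delta=1/(2C_1+2)$, and every Diophantine polynomial is stable. Proposition 3.2 now gives (i).

In case (ii) there are a unit vector $v$ and $c\in\mathbb R$ with $\partial_vh=c$. Choose integer points $j_q=3dq\,v+w_q$ with $|w_q|\le d$ and $w_0=0$. They are distinct, $|j_q|\ge q$, and $h(j_q)=h(w_q)+3dqc$. They form an infinite $K$-chain for some fixed $K$, and Corollary 2.6 applies. ∎

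### 3.1 Proof of Proposition 3.1

In this section $C$ depends only on $d$, $m$ and $\tau$. For a nonempty $A\subset\mathbb Z^d$, let $I(A)$ be the space of real polynomials of degree at most $m$ vanishing on $A$. Let $Z(A)\subset\mathbb R^d$ be their common zero set. Put
$$\nu=\binom{m+d}{d},\qquad\Phi(x)=(x^\alpha)_{|\alpha|\le m}\in\mathbb R^\nu .$$
Then $x\in Z(A)$ if and only if $\Phi(x)\in\operatorname{span}\Phi(A)$. Moreover $Z(A-j)=Z(A)-j$.

The first lemma is a Gram determinant estimate as in [BM]. It is applied to vectors of monomials, as in the determinant method of Bombieri and Pila [BP].

**Lemma 3.3.** *Let $x\in Z(A)$, and suppose that $A\cup\{x\}$ lies in a ball of radius $\rho\ge2$ centered at an integer point. Then $|p(x)|\le\rho^C\max_A|p|$ for every polynomial $p$ of degree at most $m$.*

*Proof.* Translate the center to $0$. Choose $a_1,\dots,a_g\in A$ such that the $\Phi(a_l)$ form a basis of $\operatorname{span}\Phi(A)$, and write $\Phi(x)=\sum_l c_l\Phi(a_l)$. The Gram determinant of the basis is a positive integer. All scalar products among $\Phi(x)$ and the $\Phi(a_l)$ are at most $\nu\rho^{2m}$ in modulus. Cramer's rule gives $|c_l|\le\rho^C$. Finally $p(x)=\sum_l c_lp(a_l)$. ∎

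For a subspace $E$ and $x\in\mathbb R^d$, put
$$\omega_E(x)=\|h(x+\cdot)-h(x)\|_E .$$

**Lemma 3.4.** *Let $M\ge2$ and $y-x\in E$. If $\kappa_h(E)$, $\omega_E(x)$ and $\omega_E(y)$ are all at most $M$, then $|y-x|\le M^C$.*

*Proof.* Equivalence of norms on polynomials of degree at most $m$ gives
$$\|p_{[r]}\|_E\le C\|p\|_E,\qquad\omega_E(z+w)\le C(1+|w|)^m\omega_E(z)\quad(w\in E). \tag{3.3}$$
We construct $v_r\in E\cap\mathcal V_r$ with $\omega_E(x+v_r)\le M^C$ by descending induction, starting from $v_{m-1}=y-x$.

Given $v_r$ with $r\ge1$, consider the polynomial
$$w\longmapsto h(x+v_r+w)-h(x+w)=\int_0^1\partial_{v_r}h(x+sv_r+w)\,ds .$$
Since $\deg\partial_{v_r}h\le r$, its homogeneous part of degree $r$ is $(\partial_{v_r}h)_{[r]}$, whatever $x$ is. As $r\ge1$, (3.3) gives
$$\|(\partial_{v_r}h)_{[r]}\|_E\le C\big(\omega_E(x+v_r)+\omega_E(x)\big)\le M^C .$$
By (3.1) there is $v_{r-1}\in E\cap\mathcal V_{r-1}$ with $|v_r-v_{r-1}|\le M^C$. By (3.3), $\omega_E(x+v_{r-1})\le M^C$.

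The last vector is $v_0=0$, and the lemma follows. ∎

We now bound the length of a $K$-chain. We may assume that $K$ is an integer. Let $\lambda$ be a large integer, fixed at the end, and define
$$\ell_0=1,\qquad\ell_{i+1}=(K\ell_i)^\lambda .$$
The constants $C$ below do not depend on $\lambda$. Suppose that there is a $K$-chain of length $\ell_\nu$. By a subchain we mean a set of consecutive points of it.

*Step 1: choice of a scale.* There are $i<\nu$ and a subchain $\mathcal C$ of length $\ell_{i+1}$ such that
$$I(A)=I(\mathcal C)\qquad\text{for every subchain }A\subset\mathcal C\text{ of length }\ell_i. \tag{3.4}$$
Otherwise we could find subchains $\mathcal C_\nu\supset\dots\supset\mathcal C_0$, of lengths $\ell_\nu,\dots,\ell_0$, along which $\dim I$ increases strictly. Then $\dim I(\mathcal C_0)\ge\nu$, which is impossible because $1\notin I(\mathcal C_0)$.

Put $\rho=K\ell_i$ and $Z=Z(\mathcal C)$. For each $j\in\mathcal C$, fix a subchain $A_j\subset\mathcal C$ of length $\ell_i$ containing $j$. It lies in the ball of radius $\rho$ around $j$, and $Z(A_j)=Z$ by (3.4).

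*Step 2: the periods of $Z$.* Consider the group
$$G=\{b\in\mathbb Z^d:\ Z+b=Z\}.$$
The set $Z-j=Z(A_j-j)$ is determined by at most $\nu$ integer points of norm at most $\rho$. So, as $j$ ranges over $\mathcal C$, it takes at most
$$n:=\lceil(3\rho)^{d\nu}\rceil$$
values. This means that $\mathcal C$ meets at most $n$ cosets of $G$.

Let $E$ be the real span of $\{b\in G:|b|\le nK\}$. We claim that
$$j,j'\in\mathcal C,\quad j'-j\in G\quad\Longrightarrow\quad j'-j\in E. \tag{3.5}$$
Indeed, following the chain, we write $j'-j=a_1+\dots+a_p$ with $|a_l|\le K$. All partial sums, including the empty one, lie in a fixed family of $n$ cosets of $G$. If $p\le n$, the claim is clear. If $p>n$, two of the first $n+1$ partial sums are congruent modulo $G$. The terms between them add up to an element of $G$ of norm at most $nK$, hence to an element of $E$. After deleting these terms, the partial sums still lie in the same cosets and the total is still in $G$. Induction on $p$ proves (3.5).

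*Step 3: $h$ varies slowly along $E$.* Let $f_1,\dots,f_k\in G$ be a basis of $E$, and let $j\in\mathcal C$ and $p\in I(\mathcal C)$. The polynomial $s\mapsto p(j+\sum_l s_lf_l)$ vanishes on $\mathbb Z^k$, hence identically. Therefore $j+E\subset Z=Z(A_j)$.

On $A_j$ we have $|h-h(j)|\le\rho$, by the definition of a chain. Lemma 3.3, applied to the polynomial $h-h(j)$, gives
$$\omega_E(j)\le\rho^C\qquad\text{for all }j\in\mathcal C. \tag{3.6}$$

*Step 4: counting.* If $E\neq\{0\}$, then $E\in\mathcal E_{nK}$, so $\kappa_h(E)\le\rho^C$ by (3.2). By (3.5), (3.6) and Lemma 3.4, two points of $\mathcal C$ in the same coset of $G$ are at distance at most $\rho^C$. If $E=\{0\}$, this follows from (3.5) alone. Hence
$$\rho^\lambda=\ell_{i+1}\le n\,(3\rho^C)^d\le\rho^{C_*},$$
where $C_*$ depends only on $d$, $m$ and $\tau$.

Choosing $\lambda>C_*$ gives a contradiction. So every $K$-chain has length less than $\ell_\nu$, which is a fixed power of $K$. ∎

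### 3.2 Proof of Proposition 3.2

We use the following facts from [BCR, Chapters 2 and 9].

- A set defined by a first order formula in polynomial inequalities is semialgebraic.
- Semialgebraic maps do not increase dimension.
- The dimension of a semialgebraic set is at most the dimension of a projection of it plus the largest dimension of the fibers.
- A semialgebraic subset of $\mathbb R^n$ of dimension less than $n$ lies in the zero set of a nonzero polynomial.

Let $m=\deg P$ and fix $1\le k\le d$. For a $d\times k$ matrix $w$ of rank $k$, let $E_w$ be the span of its columns $w_1,\dots,w_k$.

**Lemma 3.5.** *There are a nonconstant polynomial $g$ on $\mathbb R^{dk}$ and a constant $C$ such that, whenever $w$ has rank $k$ and $g(w)\ne0$,*
$$\kappa_P(E_w)\le C(1+|w|)^C/|g(w)| .$$

*Proof.* We first show that the semialgebraic set $\mathcal B=\{w:\kappa_P(E_w)=\infty\}$ has dimension less than $dk$.

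For $v\ne0$, let $\pi_v$ be the homogeneous part of highest degree of $\partial_vP$. It is a nonzero polynomial. If $w\in\mathcal B$, then for some $r$ the seminorm on the right of (3.1) vanishes at a vector of $E_w\cap\mathcal V_r$ outside $\mathcal V_{r-1}$. So there is a nonzero $v\in E_w$ such that $\pi_v$ vanishes on $E_w$. The polynomial $\partial_vP_{[m]}$ is either zero or equal to $\pi_v$. Evaluating it at $v$ and using Euler's identity, we get $P_{[m]}(v)=0$.

After permuting the columns and rescaling $v$, we have $w_1=v-\sum_{l\ge2}c_lw_l$. Thus $\mathcal B$ is covered by finitely many polynomial images of the set
$$\big\{(v,w_2,\dots,w_k):\ v\ne0,\ P_{[m]}(v)=0,\ \pi_v(w_2)=\dots=\pi_v(w_k)=0\big\}\times\mathbb R^{k-1}.$$
Here $v$ lies in a hypersurface and, for fixed $v$, so does each $w_l$. The dimension is therefore at most $k(d-1)+k-1=dk-1$. Let $g_*$ be a nonconstant polynomial vanishing on $\mathcal B$.

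Outside $\mathcal B$, the function $w\mapsto\kappa_P(E_w)$ is finite and semialgebraic. Its graph has dimension $dk$, so it satisfies an equation $\sum_{l=0}^ng_l(w)\kappa^l=0$ with polynomial coefficients and $g_n\not\equiv0$. Since its domain is dense, $n\ge1$. Cauchy's bound for the roots gives $\kappa\le1+\max_l|g_l(w)|/|g_n(w)|$. Take $g=g_*g_n$. ∎

Let $F$ be an integer $d\times k$ matrix of rank $k$. On the orthogonal complement of its kernel, the surjective linear map $W\mapsto WF$ multiplies volumes by $\det(F^\top F)^{d/2}\ge1$. Hence, for fixed $\rho\geq1$,
$$\operatorname{meas}\{|W|\le\rho:|g(WF)|\le\varepsilon\}\le C_\rho\operatorname{meas}\{|w|\le\rho|F|:|g(w)|\le\varepsilon\}\le C_\rho|F|^{dk}\varepsilon^{1/\deg g}.$$
The last bound follows by factoring $g$ on the lines parallel to a direction in which its leading form does not vanish.

With $\varepsilon=|F|^{-\tau_0}$ and $\tau_0$ large, these measures are summable over $F$. Also, for almost every $W$, $g(WF)\ne0$ for all $F$. By the Borel–Cantelli lemma, for almost every $W$ there is $c(W)>0$ such that
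$$|g(WF)|\ge c(W)|F|^{-\tau_0}\qquad\text{for all }F .$$

Finally $\partial_v(P\circ W)=(\partial_{Wv}P)\circ W$, so $\kappa_{P\circ W}(E_F)\le C(W)\kappa_P(E_{WF})$. Lemma 3.5, for $k=1,\dots,d$, now gives (3.2). Constant factors are absorbed in $\tau$ because $N\ge2$. ∎

## 4. Homogeneous dispersion laws

The optimal rate in Theorem 1.3 is given by the next proposition, proved in Section 4.1.

**Proposition 4.1.** *A quadratic form with long chains has growth of order $1$.*

**Proof of Theorem 1.3.** Assume (1.3). Taking $E=\mathbb R^d$ shows that $\partial_vh\ne0$ for $v\ne0$. By homogeneity, $\mathcal V_r=\{0\}$ for $r\le m-2$. So $h$ is nondegenerate and (1.3) gives (3.2). Thus $h$ is Diophantine, and hence stable.

Assume now that (1.3) fails for every exponent. For each $\tau\geq1$ there are $N\ge2$, $E\in\mathcal E_N$ and a unit vector $v\in E$ with $\|\partial_vh\|_E\le N^{-m\tau}$. Put $L=\lfloor N^\tau\rfloor$. Every point of $E$ is within distance $dN$ of $E\cap\mathbb Z^d$. So we can choose integer points
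$$j_q=3dNq\,v+w_q,\qquad w_q\in E,\quad|w_q|\le dN,\quad w_0=0\qquad(0\le q\le L).$$
They are distinct, $|j_{q+1}-j_q|\le5dN$ and $|j_L|\ge L$. Integrating $\partial_vh$ along the segment from $w_q$ to $j_q$, which lies in $E$, gives
$$|h(j_q)|\le|h(w_q)|+(4dNL)^mN^{-m\tau}\le CN^m .$$
So these points form an $N^{C'}$-chain, with $C'$ independent of $\tau$. Hence $h$ has long chains. Corollary 2.6 and Proposition 4.1 complete the proof. ∎

**Proof of Corollary 1.4.** Let $F$ be an integer $d\times k$ matrix whose columns have norm at most $N$ and form a basis of $E$.

(a) Let $Q_E$ be the compression of $Q$ to $E$, and let $\mu$ be its least singular value. Then $\|\partial_vh\|_E=2|Q_Ev|$, and
$$\mu^k\le|\det Q_E|\le\|Q\|^{k-1}\mu,\qquad\det(F^\top QF)=\det(F^\top F)\det Q_E .$$
Since $1\le\det(F^\top F)\le N^{2k}$, the stated condition is equivalent to (1.3).

(b) Here $h$ is a nonzero multiple of $(j_1-\alpha j_2)(j_1+\alpha j_2)$, where $\alpha$ is the ratio of the sides. The condition in (a) always holds for $k=2$. The larger of the two factors is comparable to $|j|$. So for $k=1$ the condition says that $\alpha$ is irrational and not Liouville.

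(c) An integer root $a\neq0$ violates (1.3) for $E=\mathbb Ra$. Suppose there is none. The linear map $c\mapsto(\partial_{Fc}h)(F\,\cdot)$ sends $\mathbb R^k$ to polynomials on $\mathbb R^k$. In the monomial basis it has an integer matrix $B$ with entries $O(N^m)$.

If $B$ had a nontrivial kernel, the kernel would contain an integer vector $c\ne0$. Evaluating the polynomial at $c$ would give $m\,h(Fc)=0$, which is excluded. So $\det(B^\top B)\ge1$, and the least singular value of $B$ is at least $N^{-C}$. This gives (1.3). ∎

### 4.1 Proof of Proposition 4.1

We verify the hypothesis of Lemma 2.5 with $\gamma=1$. Fix $n\geq1$. There are two cases, according to whether some $\tau>0$ satisfies
$$|h(a)|\ge K^{-\tau}\qquad\text{for all }K\ge2,\ a\in\mathbb Z^d,\ 0<|a|\le K. \tag{4.1}$$

*Case 1: no $\tau$ satisfies (4.1).* For every $p\ge n^2+5$ there are $K\ge2$ and $0<|a|\le K$ with $|h(a)|\le T^{-4}$, where $T=K^p$. Let $\eta=K^{-n}$, and use the pulse $\eta\,\phi(t/T)\cos(a\cdot x)$ with $\phi$ as in Section 2.2. The function
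$$\psi_*=e^{-iA(t)\cos(a\cdot x)},\qquad A(t)=\eta\int_0^t\phi(t'/T)\,dt',$$
solves (1.2) up to the error $h(D)\psi_*$, whose $L^2$ norm is at most $2T^2|h(a)|$. So the solution starting from $e_0$ satisfies $\|\psi(T)-\psi_*(T)\|_0\le2/T\le1/16$.

Let $A=A(T)=\eta T\ge T^{1-1/n}$. The Fourier coefficients $c_l$ of $e^{-iA\cos y}$ satisfy $\sum l^2|c_l|^2=A^2/2$ and $\sum l^4|c_l|^2\le4A^4$. By the Cauchy–Schwarz inequality, $\sum_{|l|\ge A/2}|c_l|^2\ge1/64$. Therefore $\|\psi(T)\|_s\ge(A/2)^s/16$, as required with $\gamma_n=1-1/n$.

*Case 2: (4.1) holds.* We move the solution along a long chain one site at a time. The tool is the following one dimensional lemma, proved in Appendix A.

**Lemma 4.2.** *Fix a sign $\pm$. For all small $\eta>0$ there is a real $\mathsf v\in C_c^\infty((0,\eta^{-4})\times\mathbb T)$, with $|\partial^\alpha\mathsf v|\le C_\alpha\eta$, such that the solution of*
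$$i\partial_tu=\pm D_y^2u+\mathsf vu,\qquad u(0)=1,$$
*satisfies $\min_{|z|=1}\|u(\eta^{-4})-ze^{iy}\|_0\le C_p\eta^p$ for every $p$.*

Let $j$ and $j+a$ be consecutive points of a $K$-chain. Write $h(j+la)=h(j)+\beta l+\alpha l^2$. Then $K^{-\tau}\le|\alpha|\le CK^2$ and $|\beta|\le CK^2$. Take $u$ and $\mathsf v$ from Lemma 4.2, with the sign of $\alpha$. The pair
$$\psi=e^{i(j\cdot x-h(j)t)}\,u(|\alpha|t,\,a\cdot x-\beta t),\qquad V=|\alpha|\,\mathsf v(|\alpha|t,\,a\cdot x-\beta t)$$
solves (1.2). Thus $V$ is an $(\eta,K)$-pulse of duration at most $\eta^{-4}K^\tau$. It takes $e_j$ to $e_{j+a}$, up to a phase and an $L^2$ error $C_p\eta^p$.

Now take a chain with $j_0=0$, $|j_L|\ge L\ge K^{n^2}$ and $L$ arbitrarily large. Put $\eta=L^{-1/n}\le K^{-n}$ and apply the $L$ pulses in succession. By unitarity the errors add up. With $p=2n$ their sum is at most $C_{2n}/L\le1/2$.

The final state therefore satisfies $\|\psi\|_s\ge L^s/2$. The total duration is at most $T=L^{1+(4+\tau)/n}$. So the hypothesis of Lemma 2.5 holds with $\gamma_n=(1+(4+\tau)/n)^{-1}$. ∎

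## Appendix A. Proof of Lemma 4.2

We use adiabatic passage in a slowly accelerated cosine potential, a standard device in atomic physics [PBC]. The estimate is the usual adiabatic expansion, see [Ne]. We include it in order to track the dependence on $\eta$.

Replacing $u(t,y)$ by $\overline{u(t,-y)}$ and $\mathsf v(t,y)$ by $-\mathsf v(t,-y)$ exchanges the two signs. So we take the sign $+$.

Fix smooth functions $b,\chi:[0,1]\to[0,1]$. We require $b=0$ on $[0,\frac13]$ and $b=1$ on $[\frac23,1]$. We require $\chi=1$ on $[\frac13,\frac23]$ and $\chi=0$ near $0$ and $1$. With $T=\eta^{-4}$, put
$$\mathsf v=2\eta\,\chi(t/T)\cos(y-Y(t)),\qquad Y(t)=2\int_0^tb(t'/T)\,dt'.$$
Writing $u(t,y)=w(t/T,y-Y(t))$, the equation becomes
$$i\partial_\sigma w=T\mathcal A(\sigma)w,\qquad\mathcal A=D_y^2-2b(\sigma)D_y+2\eta\,\chi(\sigma)\cos y .$$

*The spectral gap.* The two lowest eigenvalues of $\mathcal A$ differ by at least $\eta$. Indeed, without the cosine they are $0$ and $1-2b$. If $|1-2b|\ge5\eta$, the claim follows from the min-max principle. If $|1-2b|<5\eta$, then $\chi=1$ and the rest of the spectrum is at distance at least $1$. The two eigenvalues then agree, up to $O(\eta^2)$, with those of
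$$\begin{pmatrix}0&\eta\\ \eta&1-2b\end{pmatrix},$$
which differ by at least $2\eta$.

*The expansion.* Let $\lambda(\sigma)$ be the lowest eigenvalue, $\Pi(\sigma)$ its spectral projector and $\mathcal S=(\mathcal A-\lambda)^{-1}(1-\Pi)$. The $\sigma$-derivatives of $\mathcal A$ are uniformly $\mathcal A$-bounded. Differentiating the contour integrals for $\Pi$ and $\mathcal S$, taken on a circle of radius $\eta/2$, gives
$$\|\partial_\sigma^l\Pi\|\le C_l\eta^{-l},\qquad\|\partial_\sigma^l\mathcal S\|\le C_l\eta^{-l-1}.$$
Define a normalized ground state by $\varphi_0'=\Pi'\varphi_0$ and $\varphi_0(0)=1$. With the scalar product linear in its first argument, define
$$\varphi_{k+1}=i\mathcal S\varphi_k'+\varphi_0\int_0^\sigma\langle i\mathcal S\varphi_k',\varphi_0'\rangle\,d\sigma' .$$
Induction on $k$ gives
$$\langle\varphi_k',\varphi_0\rangle=0,\qquad(\mathcal A-\lambda)\varphi_{k+1}=i\varphi_k',\qquad\|\partial_\sigma^l\varphi_k\|_0\le C_{k,l}\,\eta^{-3k-l}.$$
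It also shows that $\varphi_k=0$ near $\sigma=0$ for $k\ge1$, and that each $\varphi_k$ is a constant multiple of $e^{iy}$ near $\sigma=1$.

The function
$$w_p=e^{-iT\int_0^\sigma\lambda}\sum_{k=0}^{p+1}T^{-k}\varphi_k$$
equals $1$ at $\sigma=0$ and satisfies
$$\|i\partial_\sigma w_p-T\mathcal Aw_p\|_0=T^{-p-1}\|\varphi_{p+1}'\|_0\le C_p\eta^p .$$
Hence $w(1)$ is within $C_p\eta^p$ of a multiple of $e^{iy}$. Since $\|w(1)\|_0=1$, the lemma follows. ∎
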